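# Exact criteria for multipartite entanglement of ion chains of any length in optical cavities

Claude

*Autonomous unpublished manuscript*

## Abstract

An ion chain dispersively coupled to a pumped cavity can relax to an entangled steady state. Its multipartite structure has so far been studied numerically, for three ions. We treat any number $N$ of ions analytically, within the Gaussian semiclassical approximation and for weak motional noise. With normal modes as subsystems, we obtain a necessary and sufficient condition for genuine $(N+1)$-partite entanglement of field and motion. A second condition, which is sufficient, applies also to the individual ions. Both hold for generic, strongly pinned chains. For three ions this includes chains with a defect, which answers a question left open by the numerical study. We also show that two groups of ions are separable, whatever the pumping and detuning, if their Coulomb coupling is at most $8\kappa^2/9$, where $\kappa$ is the field decay rate. This constant is optimal for the class of linear models considered. For strong pinning at sideband resonance the exact threshold is $\kappa^2$, and the $N$ ions are genuinely multipartite entangled when every bipartition exceeds it.

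## I. Introduction

Trapped ions in a standing light wave realize a version of the Frenkel–Kontorova model, in which a deepening lattice drives the chain from a sliding to a pinned configuration [1]. When the wave is a mode of a lossy cavity, its amplitude responds to the positions of the ions. This back-action modifies the transition [2], cools the vibrations [3], and entangles them with the light [4].

Kahan and Cormick [5] studied the entanglement across this transition numerically for three ions. They found that the cavity becomes entangled with the normal modes, mainly near red-sideband resonances, while the modes are not entangled with each other. Taking the individual ions as subsystems, they detected tripartite and four-partite entanglement in parts of the pinned phase, especially when the chain has a defect. Their test for four-partite entanglement of the cavity and the normal modes was inconclusive.

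Here we derive entanglement criteria for arbitrary $N$ in the limit of weak motional noise. There are four results.

1. For the cavity together with any set of normal modes, one scalar inequality decides the partial-transposition test for each bipartition (Theorem 1).
2. Entanglement between ions requires a Coulomb coupling above $8\kappa^2/9$. It therefore has a finite range, although the interaction mediated by the cavity does not (Theorem 2).
3. An explicit inequality guarantees genuine $(N+1)$-partite entanglement in any orthonormal basis of the motion. For normal modes we give a condition that is also necessary (Theorem 3).
4. Generic, strongly pinned chains satisfy these conditions, and we find the exact threshold for genuine $N$-partite entanglement of the ions alone (Theorem 4).

Several earlier works on few-mode optomechanics are closely related. Stationary entanglement of one oscillator with a cavity was established in Ref. [6]. Genes, Vitali and Tombesi [7] classified the tripartite entanglement of two oscillators and a cavity numerically, and discussed dark modes. Exact stationary moments of small systems appear in Refs. [8,9]; our Eq. (6) is a many-mode formula of the same kind, used here as a tool. Ludwig, Hammerer and Marquardt [10] showed that two optically cooled oscillators need a minimum direct coupling to become entangled. Theorem 2 gives a threshold of this type with an optimal constant, for any number of particles and any stable optomechanical coupling. Finally, we use the recent proofs [11,12] of the conjecture [13] that fully inseparable Gaussian states are genuinely multipartite entangled.

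Section II introduces the model and Sec. III its Gaussian steady state. Section IV relates the chain structure to the couplings with the field. The main results are in Sec. V, and Sec. VI concludes. Three appendices contain an algebraic derivation, a genericity argument, and the treatment of finite motional noise.

## II. Ion chain in a pumped cavity

We use the model of Ref. [5] with $N\ge2$ ions. We set $\hbar$ and the ion mass to one and write $e^2$ for the squared charge divided by $4\pi\epsilon_0$. In the frame of the laser,

$$
H=-\Delta_c a^\dagger a+i\eta(a^\dagger-a)+U_0\,a^\dagger a\sum_j\cos^2(kx_j)+\sum_j\frac{p_j^2}{2}+V_{\rm ion}(x),
$$

$$
V_{\rm ion}(x)=\frac{\omega^2}{2}\sum_jx_j^2+\sum_{i<j}\frac{e^2}{|x_i-x_j|}. \tag{1}
$$

Here $\eta$ is the pump strength, $\Delta_c$ the cavity detuning, and $U_0>0$ the dispersive coupling. The optical minima lie at odd multiples of $x_0=\pi/2k$. Photons are lost at rate $2\kappa>0$. Each normal mode is also damped at rate $\Gamma$ towards an occupation $N_{\rm th}$.

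We denote by $L(x)$ the Hessian of the Coulomb energy:

$$
L_{ij}=-\frac{2e^2}{|x_i-x_j|^3}\quad(i\ne j),\qquad L_{ii}=-\sum_{j\neq i}L_{ij}.
$$

## III. Gaussian semiclassical treatment

### A. Equilibrium and fluctuations

For equilibrium positions $\bar x$ we define

$$
\Delta=-\Delta_c+U_0\sum_j\cos^2(k\bar x_j),\qquad z=\Delta-i\kappa,\qquad \Omega=|z|.
$$

We assume $\Delta>0$, which is the cooling side. The mean photon number is $\bar n=\eta^2/\Omega^2$, and the forces balance when

$$
\nabla V_{\rm ion}(\bar x)+U_0\bar n\,\nabla\sum_j\cos^2(k\bar x_j)=0. \tag{2}
$$

We may regard $\bar n$ and $\Delta$ as the control parameters, since they determine $\eta$ and $\Delta_c$ on each branch of solutions.

Let $q=x-\bar x$, and let $X,P$ be the quadratures of the field fluctuations. At $\Gamma=0$ the linearized equations are [4]

$$
\dot X=\Delta P-\kappa X+\sqrt{2\kappa}\,X_{\rm in},\qquad
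\dot P=-\Delta X-\kappa P-g^Tq+\sqrt{2\kappa}\,P_{\rm in},
$$

$$
\dot q=p,\qquad \dot p=-Kq-gX, \tag{3}
$$

with vacuum input noise and

$$
K=\omega^2+L(\bar x)-2k^2U_0\bar n\,{\rm diag}[\cos 2k\bar x_j],\qquad g=-\sqrt{2/\bar n}\;\nabla V_{\rm ion}(\bar x). \tag{4}
$$

The expression for $g$ uses Eq. (2). The normal modes are the eigenvectors of $K$, with frequencies $\omega_1\le\dots\le\omega_N$. The off-diagonal elements of $K$ are due only to the Coulomb interaction.

### B. Steady state

The cavity can be treated as one more oscillator, with canonical variables

$$
q_0=X/\sqrt\Delta,\qquad p_0=\sqrt\Delta\,P-\kappa X/\sqrt\Delta .
$$

This transformation acts only on the field and does not affect entanglement. Put $f=\sqrt\Delta\,g$, and let $E$ be the projector on the index $0$. For the $(N+1)$-component vectors $\mathbf q,\mathbf p$, Eq. (3) has drift $\dot{\mathbf q}=\mathbf p$, $\dot{\mathbf p}=-\mathcal K\mathbf q-2\kappa E\mathbf p$ and diffusion matrix $D$, where

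$$
\mathcal K=\begin{pmatrix}\Omega^2&f^T\\ f&K\end{pmatrix},\qquad
D=\frac{\kappa}{\Delta}\begin{pmatrix}E&-\kappa E\\-\kappa E&\Omega^2E\end{pmatrix}. \tag{5}
$$

We assume $\mathcal K>0$. Equivalently, $K-ff^T/\Omega^2$ is positive definite; this matrix is the Hessian of the total effective potential of Refs. [4,5]. Reference [5] defines its modes through that Hessian, whereas Eq. (4) follows the direct linearization of Ref. [4]. Theorems 1–3 hold for arbitrary $K$ and $f$ with $\mathcal K>0$, so they cover both conventions.

We call a normal mode *dark* if it is orthogonal to $f$. We call the chain *bright* if it has no dark modes, which means that its frequencies are distinct and all components $f_n$ in the mode basis are nonzero.

A bright chain has a unique, attracting steady state. Indeed, an eigenvalue $\lambda$ of the drift with position amplitude $\mathbf q$ satisfies

$$
\lambda^2\|\mathbf q\|^2+2\kappa\lambda|q_0|^2+\mathbf q^\dagger\mathcal K\mathbf q=0 .
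$$

Hence ${\rm Re}\,\lambda<0$ unless $q_0=0$, and $q_0=0$ would make $\mathbf q$ a dark mode.

The stationary covariance matrix, with vacuum variance $1/2$, is

$$
\sigma=\begin{pmatrix}Q&R\\R&\Pi\end{pmatrix}
=\frac1{4\Delta}\begin{pmatrix}1+\Omega^2\mathcal K^{-1}&-2\kappa E\\-2\kappa E&\Omega^2+\mathcal K\end{pmatrix}. \tag{6}
$$

To check this, write the three blocks of the Lyapunov equation:

$$
2R+\frac{\kappa}{\Delta}E=0,\qquad
\Pi-Q\mathcal K-2\kappa RE-\frac{\kappa^2}{\Delta}E=0,\qquad
\{\mathcal K,R\}+2\kappa\{E,\Pi\}=\frac{\kappa\Omega^2}{\Delta}E .
$$

All three follow by substitution, using $\Pi=Q\mathcal K$. No weak-coupling or rotating-wave approximation is involved.

Equation (6) is the limit $\Gamma\to0^+$ of the steady state of a bright chain. Dark modes, when present, decouple and remain thermal, and Eq. (6) then describes the rest of the system. **Theorems 1–4 concern bright chains in the limit $\Gamma\to0^+$.** Appendix C gives bounds for finite $\Gamma$.

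### C. Entanglement criteria

We use three known facts about Gaussian states.

* A state with nonpositive partial transpose (NPT) is entangled. The converse holds when one side of the bipartition is a single mode [14,15].
* A state is separable across a partition if its covariance matrix dominates that of a product state [15].
* A Gaussian state of finitely many modes that is entangled across every bipartition is *genuinely multipartite entangled*: it is not a mixture of states separable across various bipartitions [11,12].

Choose any real orthonormal basis of the motion, such as the ions or the normal modes, and split it into sets $A$ and $B$. Transposing $A$ reverses its momenta. The state has positive partial transpose exactly when

$$
\sigma+\frac i2\begin{pmatrix}0&\Sigma\\-\Sigma&0\end{pmatrix}\ge0,
$$

where $\Sigma$ equals $-1$ on $A$ and $+1$ on $B$ and on the cavity. Evaluating this matrix on a vector $(u,iw)$, with $u,w\in\mathbb C^{N+1}$, and multiplying by $4\Delta$ gives

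$$
F(u,w)=\|u\|^2+\Omega^2u^\dagger\mathcal K^{-1}u+w^\dagger(\Omega^2+\mathcal K)w
-4\,{\rm Re}(z^*u_0^*w_0)-4\Delta\,{\rm Re}(u_B^\dagger w_B-u_A^\dagger w_A). \tag{7}
$$

A subscript $A$ or $B$ denotes projection on that set. The state is NPT if and only if $F$ takes a negative value. For a reduced state, one sets the traced-out components of $u$ and $w$ to zero.

Our criteria will involve the response of the chain at the complex cavity frequency:

$$
h=(K-z^2)^{-1}f,\qquad \chi=f^Th. \tag{8}
$$

## IV. Chain structure and coupling to the field

### A. Sliding phase and matching condition

In the sliding phase the chain has reflection symmetry. Then $K$ commutes with the reversal of the ion labels, while $f$ changes sign under it. At least $\lceil N/2\rceil$ modes are therefore dark. The cavity can be entangled with all the modes only if the symmetry is broken.

Broken symmetry is not sufficient. Suppose that the free spacing $d_0$ of three ions is an even multiple of $x_0$, and consider the branch on which the chain is displaced rigidly. All ions feel the same optical force and curvature. Thus $f\propto(1,1,1)$ is the lowest normal mode, and the other two modes are dark.

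In this case, as $\Gamma\to0^+$, the three ions are fully separable whenever $2N_{\rm th}+1\ge\omega_3/\omega_1$. To see this, note from Eq. (6) that the bright mode has position and momentum variances of at least $1/2\omega_1$ and $\omega_1/2$. The thermal dark modes satisfy the same bounds under the stated inequality. The motional covariance then dominates that of three independent oscillators in their ground state. This is consistent with the absence of inter-ion entanglement at matching found in Ref. [5].

### B. Strongly pinned chains

Fix distinct lattice sites $s_1<\dots<s_N$. Divide Eq. (2) by $U_0\bar n$ and apply the implicit function theorem. For large $\bar n$ this gives a branch $\bar x=s+O(1/\bar n)$, on which

$$
K=\omega_L^2+\omega^2+L(s)+O(1/\bar n),\qquad f=\sqrt{2\Delta/\bar n}\,\big[r+O(1/\bar n)\big]. \tag{9}
$$

Here $\omega_L^2=2k^2U_0\bar n$, and $r=-\nabla V_{\rm ion}(s)$ is the force that the lattice must balance. Since $f^TK^{-1}f=O(\Delta/\bar n^2)$ and $\Omega^2\ge2\Delta\kappa$, the branch has $\mathcal K>0$ for all $\Delta>0$ once $\bar n$ is large.

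We call the configuration *generic* if $r$ is orthogonal to no eigenvector of $L(s)$ and all $r_j$ are nonzero. By continuity, a generic configuration is bright for large $\bar n$. Appendix B proves the following, apart from at most $2N-1$ trap frequencies for each $s$.

* For $N=3$, a configuration is generic if and only if its two gaps differ, that is, if it has a defect.
* For every $N$, all configurations outside the zero set of a nonzero polynomial are generic. They make up a fraction tending to one in large boxes of lattice configurations.

## V. Steady-state entanglement

### A. Bipartite entanglement with modes as subsystems

Split the normal modes into a nonempty set $A$, a set $B$ grouped with the cavity, and a set $T$ that is traced out. Let $S=A\cup B$ and define

$$
\ell_n=|h_n|^2=\frac{f_n^2}{[\kappa^2+(\Delta-\omega_n)^2][\kappa^2+(\Delta+\omega_n)^2]},\qquad \ell_A=\sum_{n\in A}\ell_n,
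$$

$$
\chi_S=\sum_{n\in S}\frac{f_n^2}{\omega_n^2-z^2},\qquad
\tau_S=\sum_{n\in S}\ell_n(\Omega^2+\omega_n^2),\qquad
\mu_T=\sum_{n\in T}\frac{f_n^2}{\omega_n^2}.
$$

**Theorem 1.** *The reduced state is NPT between $A$ and the cavity together with $B$ if and only if*

$$
16\Delta^2\Omega^2\,\ell_A(1+\ell_B)>|\chi_S|^2+\mu_T(2\Omega^2+\tau_S). \tag{10}
$$

The derivation is in Appendix A. We note two special cases, in both of which NPT is equivalent to entanglement.

First, take $A=\{n\}$ and $B=\emptyset$. The cavity is entangled with mode $n$ exactly when

$$
\ell_n\big[16\Delta^2\Omega^2-f_n^2-\mu_T(\Omega^2+\omega_n^2)\big]>2\Omega^2\mu_T .
$$

The Lorentzian factor in $\ell_n$ must overcome the static response $\mu_T$ of the other modes. This explains why entanglement is favored at the red sideband $\Delta\simeq\omega_n$.

Second, the cavity is entangled with the whole chain exactly when $|\chi|<4\Delta\Omega\|h\|$. We have $|\chi|\le\|f\|\|h\|$, and stability gives $\|f\|^2\le\omega_N^2f^TK^{-1}f<\omega_N^2\Omega^2$. The condition therefore holds at every stable coupling if $\omega_N\le4\Delta$.

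### B. Bipartite entanglement between ions

Now let $A$ and $B$ be disjoint nonempty sets of ions, with $S=A\cup B$, and trace out the cavity and all other ions. By Eq. (6), positions and momenta are uncorrelated, with covariances

$$
Q_S=\Delta\,\varphi(M_S)^{-1},\qquad \Pi_S=\frac{\Omega^2+K_S}{4\Delta},\qquad \varphi(\lambda)=\frac{4\Delta^2\lambda}{\Omega^2+\lambda}. \tag{11}
$$

Here $K_S$ is the restriction of $K$ to $S$, and $M_S=[(\mathcal K^{-1})_{SS}]^{-1}$ is a Schur complement of $\mathcal K$. In particular $0<M_S\le K_S$. We also define

$$
\mathcal E_S=\Omega^2+K_S-\varphi(M_S)=(K_S-M_S)+\frac{|M_S-z^2|^2}{\Omega^2+M_S}\ge0, \tag{12}
$$

where the last term is a scalar function applied to $M_S$. Let $b=\|K_{AB}\|$ be the largest singular value of the block of $K$ that connects the two sets.

**Theorem 2.**

*(a) If $b\le8\kappa^2/9$, then $A$ and $B$ are separable, for every detuning $\Delta>0$ and every stable coupling. Over all $K$ and $f$, the constant $8/9$ cannot be increased.*

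*(b) The two sets are separable if $2b\le\lambda_{\min}(\mathcal E_S)$, and NPT if $2b>\lambda_{\max}(\mathcal E_S)$.*

*(c) The normal modes are always fully separable. The ions are fully separable if $\Delta\le\kappa/\sqrt3$.*

*Proof.* Suppose that a matrix $Y$, block diagonal with respect to a partition, satisfies

$$
\varphi(M_S)\le Y\le\Omega^2+K_S. \tag{13}
$$

Then $Q_S\ge\Delta Y^{-1}$ and $\Pi_S\ge Y/4\Delta$. These lower bounds are the covariances of a pure product state, so the state is separable across that partition.

For (c), take $S$ to be the whole chain. The choice $Y=\Omega^2+K$ is diagonal in the mode basis and satisfies Eq. (13) by Eq. (12). If $\Delta\le\kappa/\sqrt3$, then $\varphi\le4\Delta^2\le\Omega^2$, and we can take $Y=\Omega^2$ in any basis.

For (b), write $K_S=K_d+K_o$, with $K_d$ block diagonal and $K_o$ off-diagonal. The extreme eigenvalues of $K_o$ are $\pm b$. The matrix

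$$
Y=\Omega^2+K_d-b \tag{14}
$$

always satisfies the upper inequality in Eq. (13). Moreover, $Y-\varphi(M_S)=\mathcal E_S-K_o-b\ge\mathcal E_S-2b$, which proves the first claim. The partial transpose is positive exactly when $\Sigma\Pi_S\Sigma\ge Q_S^{-1}/4$, that is, when

$$
\mathcal E_S\ge2K_o. \tag{15}
$$

This fails if $2b>\lambda_{\max}(\mathcal E_S)$.

For (a), we again use Eq. (14). The inequality of arithmetic and geometric means gives, for any $\rho>0$,

$$
\varphi(\lambda)\le(2\Delta-\Omega/\rho)^2+\lambda/\rho^2 .
$$

Take $1\le\rho\le\sqrt2$. Using $M_S\le K_S$ and $K_d-K_o=\Sigma K_S\Sigma\ge0$, we obtain

$$
\begin{aligned}
Y-\varphi(M_S)&\ge\Omega^2-(2\Delta-\Omega/\rho)^2-b+(1-\rho^{-2})K_d-\rho^{-2}K_o\\
&\ge\Omega^2-(2\Delta-\Omega/\rho)^2-b+(1-2\rho^{-2})K_o\\
&\ge\Omega^2-(2\Delta-\Omega/\rho)^2-2b/\rho^2 .
\end{aligned}
$$

With $\xi=\Delta/\Omega$, the state is therefore separable if $b\le\Omega^2\beta$, where $\beta=\frac12[\rho^2-(2\xi\rho-1)^2]$. Since $\kappa^2=\Omega^2(1-\xi^2)$, it suffices to reach $\beta\ge\frac89(1-\xi^2)$. The range $\xi\le1/2$ is covered by (c), and three ranges remain.

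* For $1/2\le\xi\le1/\sqrt2$, take $\rho=\sqrt2$. The difference $\beta-\frac89(1-\xi^2)=-\frac7{18}+2\sqrt2\,\xi-\frac{28}9\xi^2$ is concave. Its endpoint values $\sqrt2-\frac76$ and $\frac1{18}$ are positive.
* For $1/\sqrt2\le\xi\le4/5$, take $\rho=2\xi/(4\xi^2-1)$, which lies in $[1,\sqrt2]$. Then $\beta=1/[2(4\xi^2-1)]$, and the required inequality is $(8\xi^2-5)^2\ge0$.
* For $4/5\le\xi<1$, take $\rho=1$. Then $\beta=(1-\xi^2)\,2\xi/(1+\xi)\ge\frac89(1-\xi^2)$.

To see that the constant is optimal, take two particles with $K_{11}=K_{22}=b+\epsilon$ and $K_{12}=-b$. Let $f\to0$ along a bright direction, and then let $\epsilon\to0^+$. On the vector $(1,-1)$, Eq. (15) is violated if $\Omega^2(\Omega^2+2b)<8\Delta^2b$. At $\Delta^2=5\kappa^2/3$ this reads $b>8\kappa^2/9$. The violation is strict, so it persists for small nonzero $\epsilon$ and $f$. ∎

Part (c) establishes for all $N$ the absence of entanglement between modes observed in Ref. [5]. Part (a), together with Eq. (4), shows that two ions are separable at any distance of at least

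$$
d_*=\left(\frac{9e^2}{4m\kappa^2}\right)^{1/3}, \tag{16}
$$

where we have restored the mass $m$. This length depends on neither the pumping, the cooperativity, nor the trap.

Large groups do not evade the restriction. Suppose that $B$ lies entirely to the right of $A$ at distance $d$, and that all gaps are at least $a$. Bounding the row and column sums of $K_{AB}$ gives $b\le2e^2[d^{-3}+(2ad^2)^{-1}]$, independently of the sizes of the groups.

### C. Multipartite entanglement

#### 1. Cavity and chain

**Theorem 3.** *In any real orthonormal basis of the motion, a nonempty set $A$ is NPT with respect to the rest of the system, cavity included, whenever*

$$
|\chi|<4\Delta\Omega\,\|h_A\|. \tag{17}
$$

*Consequently the state is genuinely $(N+1)$-partite entangled if*

$$
|\chi|<4\Delta\Omega\min_j|h_j|. \tag{18}
$$

*In the normal-mode basis, with $\ell=\sum_n\ell_n$ and $\ell_{\min}=\min_n\ell_n$, it is genuinely $(N+1)$-partite entangled if and only if*

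$$
|\chi|^2<16\Delta^2\Omega^2\min\{\ell,\ \ell_{\min}(1+\ell-\ell_{\min})\}. \tag{19}
$$

*Proof.* Let $B$ be the complement of $A$ in the motion. Let $Z$ be diagonal, equal to $z^*$ on the cavity, $z$ on $B$, and $-(2\Delta+z^*)$ on $A$. Since $|2\Delta+z^*|^2=\Omega^2+8\Delta^2$, Eq. (7) can be written as

$$
F=\|u-Zw\|^2+(zu-\mathcal Kw)^\dagger\mathcal K^{-1}(zu-\mathcal Kw)-8\Delta^2\|w_A\|^2. \tag{20}
$$

We construct a vector on which $F$ is negative. Define $v\in\mathbb C^N$ and $t\in\mathbb C$ by the linear system

$$
Kv+tf=z^{*2}v_A-\Omega^2v_B+4\Delta h_A,\qquad f^Tv=0. \tag{21}
$$

This system has a unique solution. Indeed, without the term in $h_A$ it implies $v^\dagger Kv=z^{*2}\|v_A\|^2-\Omega^2\|v_B\|^2$. The imaginary part forces $v_A=0$, the real part then forces $v=0$, and hence $t=0$.

Listing the cavity component first, set

$$
c=\Big(t+\frac1z,\ v-\frac hz\Big),\qquad u=\mathcal Kc,\qquad w=\Big(zc_0-\frac{\chi}{2\Omega^2},\ -h-z^*v\Big).
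$$

By Eqs. (8) and (21), $u_0=\Omega^2c_0-\chi/z$, and the motional part of $u$ is $-zh+z^{*2}v_A-\Omega^2v_B+4\Delta h_A$. It follows that

$$
u-Zw=\Big(-\frac{\chi}{2z},\ -2\Delta z^*v_A\Big),\qquad
zu-\mathcal Kw=\mathcal K\Big(\frac{\chi}{2\Omega^2},\ 2\Delta v\Big).
$$

Because $f^Tv=0$, the first two terms of Eq. (20) add up to

$$
\frac{|\chi|^2}{2\Omega^2}+4\Delta^2\big(\Omega^2\|v_A\|^2+v^\dagger Kv\big).
$$

For the last term, multiply the first equation in (21) by $zv^\dagger$ and take the real part:

$$
4\,{\rm Re}(z\,v^\dagger h_A)=v^\dagger Kv-\Omega^2\|v_A\|^2+\Omega^2\|v_B\|^2 .
$$

Therefore

$$
\|w_A\|^2=\|h_A\|^2+\tfrac12\big(v^\dagger Kv+\Omega^2\|v_A\|^2+\Omega^2\|v_B\|^2\big).
$$

The terms in $v_A$ and $v^\dagger Kv$ cancel in Eq. (20), leaving

$$
F=\frac{|\chi|^2}{2\Omega^2}-8\Delta^2\|h_A\|^2-4\Delta^2\Omega^2\|v_B\|^2. \tag{22}
$$

This is negative under Eq. (17). Every bipartition of the $N+1$ subsystems has a nonempty set $A$ on the side without the cavity. Thus Eq. (18) gives entanglement across all bipartitions, and hence genuine multipartite entanglement.

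Finally, apply Theorem 1 with $T=\emptyset$. The function $\ell_A(1+\ell-\ell_A)$ is concave, and $\ell_{\min}\le\ell_A\le\ell$. Its minimum over bipartitions is therefore attained when either the mode with smallest $\ell_n$ or the cavity stands alone. If Eq. (19) holds, every bipartition is NPT. If it fails, one of these two has positive partial transpose. That bipartition has a single mode on one side, so it is separable. ∎

The constant in Eq. (17) is optimal, because the condition is also necessary when $A$ is the whole chain.

Under a rescaling of $f$, the response $h$ is linear while $\chi$ is quadratic. Hence Eq. (18) holds at all sufficiently weak couplings, provided that no $h_j$ vanishes. In the mode basis of a bright chain no $h_j$ can vanish. In the ion basis, each $h_j$ is a nonzero rational function of $z^2$ with at most $N-1$ zeros. So, for fixed $K$ and direction of $f$, at most $N(N-1)$ values of $z^2$ are excluded.

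In particular, the cavity and the individual ions can be genuinely $(N+1)$-partite entangled even when Theorem 2 makes the ions separable among themselves.

#### 2. The pinned phase

Define the weakest Coulomb coupling across a bipartition of the chain:

$$
J_*=\min_{A}\|L_{AA^c}(s)\|,
$$

where $A$ runs over the nonempty proper subsets of ions. Every bipartition separates some pair of neighbors. Thus $J_*\ge2e^2/d_{\max}^3$, with $d_{\max}$ the largest gap.

**Theorem 4.** *Consider the pinned branch of a generic configuration of $N$ ions.*

*(a) For every $\Delta_{\min}>0$ there is a photon number above which the state is genuinely $(N+1)$-partite entangled for all $\Delta\ge\Delta_{\min}$. This holds both for the cavity and the normal modes, and for the cavity and the individual ions.*

*(b) Let $\Delta=\omega_L+\delta$ with $\delta$ fixed. For sufficiently large $\bar n$, two disjoint sets of ions are entangled if $\|L_{AB}(s)\|>\kappa^2+\delta^2$, and separable if $\|L_{AB}(s)\|<\kappa^2+\delta^2$. In particular, the ions alone are genuinely $N$-partite entangled if*

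$$
J_*>\kappa^2+\delta^2, \tag{23}
$$

*and they are not if $J_*<\kappa^2+\delta^2$.*

*Proof.* (a) For all $\Delta>0$ we have $|\omega_L^2-z^2|=|\omega_L-z||\omega_L+z|\ge\kappa\omega_L$. Equation (9) then gives, uniformly in $\Delta$,

$$
h=\frac{\sqrt{2\Delta/\bar n}}{\omega_L^2-z^2}\,\big[r+O(1/\omega_L)\big].
$$

The normal modes converge to the eigenvectors of $L(s)$, and by genericity $r$ has no vanishing component in either basis. Hence $\min_j|h_j|\ge\gamma\|h\|$ for large $\bar n$, with $\gamma>0$ independent of $\bar n$ and $\Delta$. Since $|\chi|\le\|f\|\|h\|$, Eq. (18) holds once $\|f\|<4\gamma\Delta\Omega$. This is true for large $\bar n$, uniformly in $\Delta\ge\Delta_{\min}$, because $\|f\|=O(\sqrt{\Delta/\bar n})$.

(b) The off-diagonal elements of $\mathcal K$ stay bounded, while its diagonal elements grow as $\omega_L^2$. Therefore $K_S-M_S=O(\omega_L^{-2})$, and every eigenvalue of $M_S$ is $\lambda=\omega_L^2+O(1)$. For such an eigenvalue,

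$$
\lambda-z^2=-2\omega_L(\delta-i\kappa)+O(1),\qquad \Omega^2+\lambda=2\omega_L^2+O(\omega_L).
$$

Equation (12) yields $\mathcal E_S=2(\kappa^2+\delta^2)+O(1/\omega_L)$. Since $K_{AB}\to L_{AB}(s)$, Theorem 2(b) gives the bipartite statement. Applying it to the finitely many bipartitions of the chain gives the rest. ∎

At resonance, a chain of any length thus becomes genuinely $N$-partite entangled at strong pinning if all its gaps are below $(2e^2/m\kappa^2)^{1/3}$. The pair range $d_*$ of Eq. (16), which no choice of pumping can exceed, is larger than this only by the factor $(9/8)^{1/3}\simeq1.04$.

At finite pumping, Theorem 2(b) and Eq. (12) give an explicit sufficient condition for genuine $N$-partite entanglement of the ions:

$$
2\min_j|K_{j,j+1}|>\frac{\|f\|^2}{\Omega^2}+\max_{\lambda}\frac{|\lambda-z^2|^2}{\Omega^2+\lambda}, \tag{24}
$$

where $\lambda$ runs over the eigenvalues of $K-ff^T/\Omega^2$.

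For three ions, Theorem 4(a) answers the question left open in Ref. [5], in the limit of weak noise. A strongly pinned chain with a defect has genuine four-partite entanglement of the cavity and the three normal modes, except possibly at isolated trap frequencies.

The thresholds are also easy to evaluate for that system. The gaps are close to $d_0=(5e^2/4\omega^2)^{1/3}$, so

$$
|L_{12}|\simeq|L_{23}|\simeq\tfrac85\omega^2,\qquad |L_{13}|\simeq\tfrac15\omega^2,\qquad J_*\simeq\tfrac{\sqrt{65}}5\omega^2 .
$$

For the value $\omega\simeq2.5\kappa$ used there, Eq. (23) gives an asymptotic tripartite window $|\delta|\lesssim3\kappa$. The two end ions have $|L_{13}|\simeq1.25\kappa^2$, not far above the bound of Theorem 2(a). Increasing $\kappa$ by 25% would make that pair separable at every pumping and detuning.

## VI. Conclusions

We have derived analytic entanglement criteria for the Gaussian steady state of a cavity coupled to any number of ions. For the cavity and the normal modes, genuine multipartite entanglement is decided by one inequality. For the cavity and the individual ions, it occurs generically at weak optomechanical coupling, with no threshold on the Coulomb interaction. Entanglement among the ions alone does have such a threshold. It is never below $8\kappa^2/9$, and it equals $\kappa^2$ for strong pinning at resonance. The role of defects follows from the couplings: for three strongly pinned ions, a defect is what makes the lattice force overlap with every mode.

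These results have three limitations. First, they concern the linearized theory. Second, they take the weak-noise limit at fixed $N$ and pumping. The cooling slows down as the pinning grows, so heating and the terms omitted from Eq. (3) restrict how far that regime can be followed in practice. Third, for $N>3$ we have shown that generic pinned configurations are typical, but not that the configuration of lowest energy is one of them. Optimizing the pumping at a given heating rate is a natural next problem.

## Appendix A: Bipartitions of the cavity and the normal modes

We prove Theorem 1. Let $\mu=f^TK^{-1}f<\Omega^2$, and set $\varepsilon_n=-1$ on $A$ and $\varepsilon_n=+1$ on $B$. For vectors with no components in $T$, block inversion gives

$$
u^\dagger\mathcal K^{-1}u=\sum_{n\in S}\frac{|u_n|^2}{\omega_n^2}+\frac{|\zeta|^2}{\Omega^2-\mu},\qquad \zeta=u_0-\sum_{n\in S}\frac{f_nu_n}{\omega_n^2}.
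$$

Introduce an auxiliary complex variable $y$ and the form

$$
\tilde F=F-(\Omega^2-\mu)\Big|y-\frac{\Omega\zeta}{\Omega^2-\mu}\Big|^2 .
$$

It has exactly one more negative eigenvalue than $F$. Explicitly,

$$
\begin{aligned}
\tilde F={}&|u_0|^2+2\,{\rm Re}\,u_0^*(\Omega y-2z^*w_0)+2\Omega^2|w_0|^2-(\Omega^2-\mu)|y|^2\\
&+\sum_{n\in S}\Big[(\Omega^2+\omega_n^2)\Big(\frac{|u_n|^2}{\omega_n^2}+|w_n|^2\Big)-4\Delta\varepsilon_n{\rm Re}\,u_n^*w_n
+2f_n{\rm Re}\Big(w_n^*w_0-\frac{\Omega u_n^*y}{\omega_n^2}\Big)\Big].
\end{aligned}
$$

The block of each pair $(u_n,w_n)$ is positive definite, because

$$
(\Omega^2+\omega_n^2)^2-4\Delta^2\omega_n^2=|\omega_n^2-z^2|^2>0. \tag{A1}
$$

We can therefore complete squares in these variables and in $u_0$ without changing the number of negative eigenvalues. The variable $u_0$ contributes $-|\Omega y-2z^*w_0|^2$, and mode $n$ contributes

$$
-\ell_n\Big[(\Omega^2+\omega_n^2)\Big(|w_0|^2+\frac{\Omega^2|y|^2}{\omega_n^2}\Big)-4\Delta\Omega\,\varepsilon_n{\rm Re}\,y^*w_0\Big].
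$$

Now use $\mu=\mu_T+\sum_{n\in S}\ell_n|\omega_n^2-z^2|^2/\omega_n^2$ and Eq. (A1). The remaining form in $(w_0,y)$ has matrix $-G$, where

$$
G=\begin{pmatrix}2\Omega^2+\tau_S&-2\Omega[z+\Delta(\ell_B-\ell_A)]\\-2\Omega[z^*+\Delta(\ell_B-\ell_A)]&2\Omega^2-\tau_S+4\Delta^2\ell_S-\mu_T\end{pmatrix}.
$$

Thus $F$ has a negative eigenvalue exactly when $G>0$. Since $G_{11}>0$, this is equivalent to $\det G>0$. Expanding,

$$
\det G=16\Delta^2\Omega^2\ell_A(1+\ell_B)-|\tau_S-2\Delta z^*\ell_S|^2-\mu_T(2\Omega^2+\tau_S).
$$

Finally, $\Omega^2+z^{*2}=2\Delta z^*$ gives $\tau_S-2\Delta z^*\ell_S=\sum_{n\in S}\ell_n(\omega_n^2-z^{*2})=\chi_S$. This proves Eq. (10).

## Appendix B: Generic pinned configurations

Direct differentiation of Eq. (1) gives

$$
r=\big[\tfrac12L(s)-\omega^2\big]s. \tag{B1}
$$

Call $s$ *cyclic* if it is orthogonal to no eigenvector of $L(s)$. By Eq. (B1), genericity requires $s$ to be cyclic. A cyclic $s$ is generic unless $2\omega^2$ equals a nonzero eigenvalue of $L(s)$ or one of the numbers $(Ls)_j/s_j$. These are at most $2N-1$ values. The matrix $L$ is the Laplacian of a connected weighted graph, so its kernel is spanned by the uniform vector.

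**Three ions.** The sum of three odd multiples of $x_0$ is nonzero, so $s$ overlaps with the uniform vector. Let $s_\perp$ be $s$ measured from its center of mass. The space orthogonal to the uniform vector is two-dimensional. Hence $s$ fails to be cyclic exactly when $s_\perp$ is an eigenvector of $L$.

Equal gaps give $s_\perp\propto(-1,0,1)$, which is an eigenvector. Conversely, suppose $Ls_\perp=\lambda s_\perp$. By Eq. (B1), $s_\perp$ is then an equilibrium in a harmonic trap of squared frequency $\lambda/2$. That potential is strictly convex on ordered configurations and invariant under reflection. Its unique equilibrium therefore has equal gaps.

**Any number of ions.** Cyclicity is equivalent to $\det(s,Ls,\dots,L^{N-1}s)\neq0$. On ordered configurations this determinant is a rational function of $s$. We show by induction that it does not vanish identically, allowing arbitrary real positions. The case $N=1$ is immediate.

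Take a cyclic configuration of $N-1$ ions and add an ion at a position $d\to\infty$. The new matrix differs from $L\oplus0$ by $O(d^{-3})$. The $N-2$ nonzero eigenvalues remain simple. Their eigenvectors change by $O(d^{-3})$, so their overlaps with $s$ change by $O(d^{-2})$ and remain nonzero.

Two eigenvalues are left. One is zero, with the uniform eigenvector. The other is positive and tends to zero, with eigenvector tending to the direction $(-1,\dots,-1,N-1)$. Both overlaps with $s$ grow linearly in $d$. The enlarged configuration is therefore cyclic for large $d$.

After clearing denominators, the determinant is a nonzero polynomial of some degree $D_N$. Let each ion range over $n_s$ lattice sites, with the order of the ions preserved. By the Schwartz–Zippel lemma [16], the polynomial vanishes on at most a fraction $D_N/n_s$ of these configurations.

## Appendix C: Finite motional noise

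We use the dimensionless quadratures of the field and of the normal modes, and write $P_c$ and $P_m$ for the corresponding projectors. If $\mathcal A$ is the drift at $\Gamma=0$, the full drift and diffusion are

$$
\mathcal A_\Gamma=\mathcal A-\tfrac\Gamma2P_m,\qquad D_\Gamma=\kappa P_c+\Gamma(N_{\rm th}+\tfrac12)P_m .
$$

We denote the steady-state covariance by $\sigma_\Gamma$, and keep $\sigma$ for Eq. (6) in these variables.

**Persistence of entanglement.** For a bright chain, define

$$
W=\int_0^\infty e^{\mathcal At}e^{\mathcal A^Tt}\,dt,\qquad \mathcal T=\|W\|,
$$

so that $\mathcal T$ is a cooling time. If $\Gamma\mathcal T<1$, then $\mathcal A_\Gamma W+W\mathcal A_\Gamma^T\le-(1-\Gamma\mathcal T)$, and the drift is stable. Subtracting the two Lyapunov equations gives

$$
\sigma_\Gamma-\sigma=\Gamma\int_0^\infty e^{\mathcal At}\Big[(N_{\rm th}+\tfrac12)P_m-\tfrac12\{P_m,\sigma_\Gamma\}\Big]e^{\mathcal A^Tt}\,dt .
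$$

The bracket is symmetric, with norm at most $N_{\rm th}+\frac12+\|\sigma\|+\|\sigma_\Gamma-\sigma\|$. Hence

$$
\|\sigma_\Gamma-\sigma\|\le\frac{\Gamma\mathcal T}{1-\Gamma\mathcal T}\Big(N_{\rm th}+\tfrac12+\|\sigma\|\Big). \tag{C1}
$$

A bipartition stays NPT as long as this bound is smaller than the modulus of the negative eigenvalue of its partial-transposition matrix. There are finitely many bipartitions. Every instance of genuine multipartite entanglement found above therefore persists on an interval of positive $\Gamma$.

**Persistence of separability.** Additional diffusion without damping only adds a positive matrix to $\sigma$, so it preserves every separability statement.

For thermal damping there is a bound that does not involve $\mathcal T$. It also covers dark modes, since Eq. (6) still solves the Lyapunov equation at $\Gamma=0$ when they are present. Assume that $\mathcal A_\Gamma$ is stable and that $N_{\rm th}+\frac12\ge2\|\sigma_{mm}\|$, where $\sigma_{mm}$ and $\sigma_{cc}$ denote the motional and cavity blocks. Set

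$$
\theta=\Big(1+\frac{\Gamma\|\sigma_{cc}\|}{4\kappa}\Big)^{-1}.
$$

Then

$$
\begin{aligned}
\theta(\mathcal A_\Gamma\sigma+\sigma\mathcal A_\Gamma^T)+D_\Gamma
&=\begin{pmatrix}(1-\theta)\kappa&-\Gamma\theta\sigma_{cm}/2\\-\Gamma\theta\sigma_{mc}/2&\Gamma(N_{\rm th}+\frac12-\theta\sigma_{mm})\end{pmatrix}\\
&\ge\Gamma\theta\begin{pmatrix}\sigma_{cc}/4&-\sigma_{cm}/2\\-\sigma_{mc}/2&\sigma_{mm}\end{pmatrix}\ge0 .
\end{aligned}
$$

The last matrix is congruent to $\sigma$, which gives the final inequality. The Lyapunov equation with this positive source has solution $\sigma_\Gamma-\theta\sigma$, so $\sigma_\Gamma\ge\theta\sigma$.

Multiplying the covariances in Eq. (11) by $\theta$ amounts to replacing $\Delta$ by $\Delta/\theta$ at fixed $\Omega$. Define $\kappa_\theta^2=\Omega^2-\Delta^2/\theta^2$ and suppose that it is positive. The proof of Theorem 2 then shows that the normal modes remain fully separable, and that two groups of ions are separable whenever

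$$
\|K_{AB}\|\le\tfrac89\kappa_\theta^2 .
$$
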